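\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\VF}{\mathcal V}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Lem}[Tm]{Lemma}
\newtheorem{Cor}[Tm]{Corollary}
\newtheorem{Claim}[Tm]{Claim}

\begin{document}
\title{Optimal codings of hyperbolic boundaries\\ by subshifts and spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the action of every infinite hyperbolic group on its boundary is a factor of a subshift of finite type with at most $n+1$ points in each fibre, where $n$ is the topological dimension of the boundary. We also construct, in each of its Cayley graphs, a spanning tree that is generated by a finite automaton, whose rays from the root are almost geodesic, and that has at most $n+1$ such rays to each boundary point. Both bounds are optimal for every group. Apart from the automaton, the second result extends to all hyperbolic graphs of bounded degree, with $n$ the capacity dimension of the boundary.
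\end{abstract}

\section{Introduction}

A \emph{coding} of a compact metric space $X$ is a continuous map from a zero-dimensional compact metric space onto $X$. Its \emph{multiplicity} is the supremum of the sizes of its fibres. By a theorem of Hurewicz (see \cite{En}), the least multiplicity of a coding of $X$ is $\dim X+1$. If $X$ is the boundary of a hyperbolic graph or group, one wants a coding that lives in the graph, or that respects the group and has a finite description. Do these demands force the multiplicity above $\dim X+1$? We show that for hyperbolic groups they never do.

Two kinds of such codings go back to Gromov \cite[\S7.6 and \S8.5]{Gr}. The first is dynamical. A \emph{subshift of finite type} over a group $\Gamma$ is the set of all maps from $\Gamma$ to a finite alphabet that avoid all translates of finitely many finite patterns. A \emph{factor map} is a continuous equivariant surjection. The following theorem was worked out by Coornaert and Papadopoulos \cite{CP}.

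\begin{Tm}
The action of an infinite hyperbolic group on its boundary is a finite-to-one factor of a subshift of finite type.\qed
\end{Tm}

There the fibres are controlled by counting local configurations in a Cayley graph. Our main result determines their best possible size.

\begin{Tm}\label{main}
Let $\Gamma$ be an infinite hyperbolic group. Then there are a subshift of finite type $Z$ over $\Gamma$ and a factor map $\pi\colon Z\to\partial\Gamma$ such that every point of $\partial\Gamma$ has at most $\dim\partial\Gamma+1$ preimages.
\end{Tm}

Torsion is allowed, so non-trivial elements may fix subsets of the boundary of positive dimension. For comparison, consider a single homeomorphism of an $n$-dimensional compactum whose periodic points form a zero-dimensional set. Kulesza \cite{Ku} found zero-dimensional extensions of multiplicity at most $(n+1)^n$, and Ikegami, Kato and Ueda lowered this to $2^n$ (see \cite{KM}). These extensions need not be of finite type. For hyperbolic groups, Pawlik \cite{Pa} presented $\partial\Gamma$ as a finitely described inverse limit of complexes of dimension at most $\dim\partial\Gamma$, but this does not give an equivariant coding.

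The second kind of coding uses the ends of a tree. Hamann \cite{H1} constructed spanning trees of hyperbolic graphs in which the number of rays from the root to a boundary point is bounded in terms of the Assouad dimension of the boundary. In \cite{H2} he obtained $\mathbb R$-trees with quasi-geodesic rays and a similar bound. He asked in \cite{H1} for a tree that represents both the graph and its boundary. He also asked for a bound in terms of a dimension that does not depend on the visual metric, possibly the topological one. The capacity dimension (see Section~\ref{secdim}) is independent of the visual metric \cite{BS}, so the following theorem meets both requests for graphs of bounded degree. A spanning tree of a Cayley graph is \emph{finite-state} if the words that label its paths from $1$ form a regular language.

\begin{Tm}\label{trees}
Let $G$ be an infinite hyperbolic graph of bounded degree with root $o$, let $n$ be the capacity dimension of $\partial G$, and let $\varepsilon>0$. Then there are a spanning tree $T$ of $G$ and a constant $c$ with the following properties:
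\begin{enumerate}[(i)]
\item $d_T(u,v)\le(1+\varepsilon)\,d(u,v)+c$ whenever $u$ lies on the $o$--$v$ path in $T$;
\item the identity extends to a continuous map $\widehat T\to\widehat G$, whose restriction to the ends of $T$ is a coding of $\partial G$ of multiplicity at most $n+1$.
\end{enumerate}
If $G$ is any locally finite Cayley graph of a hyperbolic group, then $n=\dim\partial G$ and $T$ can be chosen finite-state.
\end{Tm}

The number $\dim\partial\Gamma+1$ is the asymptotic dimension of $\Gamma$ \cite{BL}. If $\Gamma$ is torsion-free, it is also the cohomological dimension \cite{BM}. Together with the theorem of Hurewicz we obtain the following.

\begin{Cor}
For an infinite hyperbolic group $\Gamma$, the following numbers agree:
\begin{enumerate}[(i)]
\item the least multiplicity of a factor map from a subshift of finite type onto $\partial\Gamma$;
\item the least multiplicity of a coding of $\partial\Gamma$ by the ends of a finite-state spanning tree of a given Cayley graph;
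\item the asymptotic dimension of $\Gamma$.
\end{enumerate}
If $\Gamma$ is torsion-free, they equal its cohomological dimension.\qed
\end{Cor}

Our trees are not geodesic in general. Also, outside Cayley graphs the capacity dimension may exceed the topological one, and we claim optimality in Theorem~\ref{trees} only when the two agree.

Sections~\ref{sechyp} and~\ref{secdim} collect the tools, and Section~\ref{sectrees} proves Theorem~\ref{trees}. Sections~\ref{secmark} and~\ref{secsft} prove Theorem~\ref{main} and do not depend on Section~\ref{sectrees}.

\section{Hyperbolic graphs}\label{sechyp}

We refer to \cite{BH,BS,GH} for the standard facts recalled here. Let $G$ be a connected locally finite hyperbolic graph with root $o$, and let $\widehat G=V(G)\cup\partial G$. We call $|v|=d(o,v)$ the \emph{level} of $v$. The Gromov product based at $p$ is written $(u,v)_p$, and $(u,v)=(u,v)_o$. Fix an integer $\delta_0\ge1$ with $(u,w)_p\ge\min\{(u,v)_p,(v,w)_p\}-\delta_0$ on $\widehat G$. There are $a>1$, $C\ge1$ and a metric $\rho$ that induces the compact topology of $\widehat G$ and satisfies
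\begin{equation}\label{visual}
C^{-1}a^{-(u,v)}\le\rho(u,v)\le Ca^{-(u,v)}\qquad\text{for }u\ne v.
\end{equation}
By the Morse lemma, quasi-geodesics stay uniformly close to the geodesics with the same ends. If $G$ has bounded degree, then $\partial G$ is doubling \cite[Theorem~9.2]{BoS}.

For the rest of this section, $G$ is the Cayley graph of an infinite hyperbolic group $\Gamma$ and $o=1$. Let $B_r=\{g\in\Gamma\mid |g|\le r\}$ and $\rho_g(x,y)=\rho(g^{-1}x,g^{-1}y)$ for $x,y\in\partial\Gamma$. The following two statements hold up to a uniformly bounded error: $(g,x)_h$ is the distance from $h$ to any geodesic ray from $g$ to $x$, and
\begin{equation}\label{base}
(x,y)_g=(x,y)_h+d(g,h)-(g,x)_h-(g,y)_h .
\end{equation}
In particular, the metrics $\rho_g$ are pairwise bi-Lipschitz. We shall also use the following properties.

\begin{enumerate}[(P1)]
\item There is a constant $C'$ such that for all $u\in\Gamma$ and $x\in\partial\Gamma$ there are $\lambda>0$ and a neighbourhood of $x$ in which $u$ multiplies every distance by a factor in $[\lambda/C',C'\lambda]$. This follows from \eqref{visual} and \eqref{base}.
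\item An element of infinite order fixes exactly two boundary points, and its powers form a quasi-geodesic. The elements of finite order that fix a point $x\in\partial\Gamma$ form a finite group $\Gamma_x$. Its order is at most a constant $m_0$.
\item After enlarging $\delta_0$, for every $u\in\Gamma_x$ and every geodesic ray $\gamma$ from $1$ to $x$, the distance $d(\gamma(t),u\gamma(t))$ differs from $\max\{0,|u|-2t\}$ by at most $\delta_0$. Indeed, a Busemann function at $x$ is a quasimorphism of uniformly bounded defect on the stabiliser of $x$. So it is uniformly bounded on $\Gamma_x$, and we may approximate the triangle $1,u,x$ by a tripod.
\end{enumerate}

A \emph{site} is a non-empty subset $v$ of $\Gamma$ of diameter at most $\delta_0$. Sites will serve to deal with torsion. We put $\rho_v=\max_{g\in v}\rho_g$. Distances between sets are infima, and a \emph{ray from $v$} is a geodesic ray that starts in $v$.

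\begin{Lem}\label{geo}
There are $\delta\ge2\delta_0$, $\theta>0$ and $\kappa\ge 1$ such that the following hold for all sites $v,w$ and all $x,y\in\partial\Gamma$.
\begin{enumerate}[(i)]
\item Let $\alpha$ be a geodesic ray to $x$ and $\beta$ a ray from $v$ to $x$. Then every vertex of $\beta$ at distance at least $d(v,\alpha)+\delta$ from $v$ lies within $\delta$ of $\alpha$.
\item Suppose that $w$ lies within $r\le20\delta$ of some ray from $v$ to $x$, and that $\rho_w(x,y)\le\theta$. Then $w$ lies within $r+\delta$ of every ray from $v$ to $y$, and
\[\rho_v(x,y)\le\kappa\, a^{-d(v,w)}\rho_w(x,y).\]
\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) is the thinness of triangles with one ideal vertex. For (ii), take $g\in v$ and $h\in w$. If $\theta$ is small, then $(x,y)_h>(g,x)_h+\delta_0$, so $(g,y)_h\le(g,x)_h+\delta_0$. This gives the first assertion, and \eqref{visual} and \eqref{base} give the second.
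\end{proof}

Finally, we need the shadowing property of the boundary action.

\begin{Tm}[Doucha \cite{Do}]\label{shadow}
For every $\mu>0$ there is a $\nu>0$ with the following property. If $(x_g)_{g\in\Gamma}$ is a family in $\partial\Gamma$ with $\rho_g(x_g,x_h)\le\nu$ for all adjacent $g,h$, then some $x\in\partial\Gamma$ satisfies $\rho_g(x,x_g)\le\mu$ for all $g$.\qed
\end{Tm}

\section{Dimensions of metric spaces}\label{secdim}

An \emph{$r$-chain} in a metric space is a finite sequence whose consecutive members have distance at most $r$. The \emph{$r$-components} of a set are the classes of its points that are joined by $r$-chains within the set. For fixed $n$, an \emph{$(r,D)$-colouring} is a colouring with the colours $0,\dots,n$ in which every monochromatic $r$-chain has diameter at most $D$.

The \emph{capacity dimension} is the least $n$ for which there is a $\Lambda$ such that $(r,\Lambda r)$-colourings exist for all small $r$. It is at least the topological dimension, and it is finite for doubling spaces \cite{BL}. The \emph{asymptotic dimension} is the least $n$ such that for every $r$ there is an $(r,D)$-colouring for some $D$.

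\begin{Tm}[Buyalo and Lebedeva \cite{BL}]\label{BLthm}
The capacity dimension of the boundary of a hyperbolic group equals its topological dimension.\qed
\end{Tm}

The next lemma is a form of the well-known finite union theorem.

\begin{Lem}\label{union}
Let $Y$ be the disjoint union of $Y_1,\dots,Y_k$, and let $r_{i+1}=r_i/(\Lambda+4)$. If each $Y_i$ has an $(r_i,\Lambda r_i)$-colouring, then together these form an $(r_k,(\Lambda+2)r_1)$-colouring of $Y$.
\end{Lem}

\begin{proof}
We show by downward induction that a monochromatic $r_k$-chain in $Y_i\cup\dots\cup Y_k$ has diameter at most $(\Lambda+2)r_i$. This is clear for $i=k$. For $i<k$ we may assume that the chain meets $Y_i$. As $(\Lambda+2)r_{i+1}+2r_k\le r_i$, its members in $Y_i$ form an $r_i$-chain, and every other member is within $r_i$ of one of them.
\end{proof}

\begin{Lem}\label{invariant}
Let a finite group $H$ act by isometries on a compact metric space $X$ of capacity dimension at most $n$. Then there is a $\Lambda$ such that $X$ has an $H$-invariant $(r,\Lambda r)$-colouring for all small $r$.
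\end{Lem}

\begin{proof}
Let $X_j$ be $X$ with its metric multiplied by $j$. Let $\Omega$ be the disjoint union of the $X_j$, $j\ge1$, where points of $X_i$ and $X_j$ have distance $(i+j)(1+\operatorname{diam}X)$ for $i\ne j$. Then $\Omega$ is proper and has asymptotic dimension at most $n$. By a theorem of Kasprowski \cite{Ka}, the quotient of a proper metric space by a finite group of isometries has the same asymptotic dimension as the space. So $\Omega/H$ has a $(1,D)$-colouring for some $D$. Pull it back to $X_j$. A monochromatic $\frac1j$-chain in $X$ then lies in a union of $|H|$ balls of radius $D/j$, so its diameter is at most $|H|(2D+1)/j$. Now take $j=\lfloor1/r\rfloor$.
\end{proof}

We write $\Fr U$ for the topological boundary of a set $U$.

\begin{Lem}\label{genpos}
Let $\mathcal E$ be a finite family of non-empty closed sets in a finite-dimensional compact metric space, and let the closed set $A$ lie in the open set $O$. Then there is an open set $U$ with $A\subseteq U\subseteq\overline U\subseteq O$ and $\dim(E\cap\Fr U)<\dim E$ for all $E\in\mathcal E$.
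\end{Lem}

\begin{proof}
Each $E$ contains a zero-dimensional $F_\sigma$-set whose complement in $E$ has dimension less than $\dim E$. The union of these sets is zero-dimensional by the sum theorem, so $\Fr U$ can be chosen to avoid it by the separation theorem (see \cite[Chapter~1]{En}).
\end{proof}

\section{Spanning trees in hyperbolic graphs}\label{sectrees}

In this section we prove Theorem~\ref{trees}. Let $T_0$ be a geodesic spanning tree of $G$ with root $o$, and let $P_v$ be its $o$--$v$ path. We call $v$ a \emph{descendant} of each vertex of $P_v$. A vertex is \emph{live} if it has infinitely many descendants. Let $Y_t$ be the set of live vertices of level $t$. By \eqref{visual}, the descendants of $v$ and their limit points have $\rho$-distance at most $Ca^{-|v|}$ from $v$.

For $u,v\in Y_t$ we have $(u,v)=t-d(u,v)/2$. So a bound on $a^t\rho(u,v)$ yields a bound on $d(u,v)$, and conversely. Fix an integer $R$ such that
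\begin{equation}\label{R}
d(u,v)>R\quad\text{implies}\quad\rho(u,v)>4Ca^{-t}.
\end{equation}
Given a colouring of $\partial G$, we may give each $v\in Y_t$ the colour of a limit point of its descendants. Hence there are $\Lambda$ and $r_0>0$ such that
\begin{equation}\label{spheres}
(Y_t,\rho)\text{ has an $(r,\Lambda r)$-colouring whenever }2Ca^{-t}\le r\le r_0 .
\end{equation}
(Covers are transferred to spheres in a similar way in \cite{MT}.) In particular, there is a $D$ such that $(Y_t,d)$ has an $(R,D)$-colouring for all large $t$. From such a colouring we build small connected sets that intercept all rays.

\begin{Lem}\label{screens}
For every $D$ there are $h$ and $c_0$ with the following property. For every $(R,D)$-colouring of a set $(Y_t,d)$, there are disjoint intervals $I_0,\dots,I_n\subseteq[t,t+h-1]$ and disjoint connected vertex sets of size at most $c_0$, called \emph{screens}, such that:
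\begin{enumerate}[(i)]
\item every screen has a colour $j$, has all its levels in $I_j$, and contains a live vertex of level $\min I_j$;
\item if $v$ is live and $|v|\ge t+h$, then $P_v$ meets a screen;
\item if $v,v'$ are live and $(v,v')\ge t+h$, then $P_v\cup P_{v'}$ meets at most one screen of each colour.
\end{enumerate}
\end{Lem}

\begin{proof}
Call the $R$-components of the colour classes \emph{clusters}. Their sizes are bounded. Let $\ell_0=0$ and $\ell_{i+1}=4\ell_i+4\delta_0$, and let $t_0=t$. Given $t_j$, let $N_j$ be a bound, independent of $t$, for the number of descendants of a cluster at level $t_j$. With $\ell=\ell_{N_j}$ put
\[s_j=t_j+2\ell+2\delta_0,\qquad I_j=[t_j,s_j+\ell],\qquad t_{j+1}=s_j+\ell+1 .\]
Then $h=t_{n+1}-t$ does not depend on $t$.

Let $U$ be a cluster of colour $j$. Let $B$ be the set of its live descendants with levels in $[t_j,s_j]$, and let $A$ consist of those of level $s_j$. For $i\le N_j$ put
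\[H_i=B\cup\{w\mid d(w,A)\le\ell_i\}.\]
Every component of $G[H_i]$ contains a vertex of $B$ of level $t_j$. So the number of components is at most $N_j$, and it does not increase with $i$. Take the least $i<N_j$ for which it is the same for $H_i$ and $H_{i+1}$. The screens of $U$ are the components of $G[H_i]$, and they get the colour $j$. By the choice of $i$, they lie in distinct components of $G[H_{i+1}]$.

By \eqref{visual}, all of $H_i$ is within $\rho$-distance $2Ca^{-t}$ of $U$. So all screens are disjoint by \eqref{R}. Their sizes are bounded, and (i) and (ii) are clear.

For (iii), suppose that $P_v$ meets a screen $H$ of $U$ and that $P_{v'}$ meets a screen $H'$ of $U'$, both of colour $j$. Let $p$ and $p'$ be the vertices of level $s_j$ on these paths. Then $(p,p')\ge s_j-2\delta_0$, so $d(p,p')\le4\delta_0$. If $P_v$ meets $H\cap B$, then $p\in A\cap H$. Otherwise $P_v$ passes within $\ell_i$ of $A\cap H$. In both cases some $y\in A\cap H$ has $d(p,y)\le2\ell_i$. Choose $y'\in H'$ in the same way. Then $d(y,y')\le4\ell+4\delta_0$, so $(y,y')\ge t$, and \eqref{R} forces $U=U'$. Now $d(y,y')\le\ell_{i+1}$, so $y$ and $y'$ lie in one component of $G[H_{i+1}]$. Thus $H=H'$.
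\end{proof}

In a Cayley graph we order the generators. We let $T_0$ be the tree of ShortLex normal forms and $\prec$ the ShortLex order on $\Gamma$. The \emph{$r$-type} of $g\in\Gamma$ records the following data:
\begin{itemize}
\item for each $f\in B_r$, the number $|gf|-|g|$, the last letter of the normal form of $gf$, and whether $gf$ is live;
\item the order on $B_r$ that $\prec$ induces via $f\mapsto gf$.
\end{itemize}
Hyperbolic groups are ShortLex automatic, and regular predicates are closed under first-order constructions \cite{Ep}. So the normal forms of the elements of a given $r$-type form a regular language.

The next proof separates nearby vertices by their types, as in \cite{CP,Pa}, and then patches colourings as in \cite{BL}.

\begin{Lem}\label{localcol}
In a Cayley graph there are $D$ and $r$ such that for all large $t$ the set $(Y_t,d)$ has an $(R,D)$-colouring, with the colour of a vertex given by one fixed function of its $r$-type.
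\end{Lem}

\begin{proof}
We first show that, for large $q$, distinct vertices of the same level and of distance at most $R$ have distinct $q$-types. Suppose that $g\prec gs$ have the same level and the same $q$-type, where $|s|\le R$. By induction, $g\prec gs\prec\dots\prec gs^i$ all have the same level as long as $iR\le q$. For large $q$ this shows that $s$ has infinite order. So the midpoint of a geodesic from $g$ to $gs^i$ lies at bounded distance from some $gs^j$ with $0\le j\le i$. But its level is at most $|g|-\frac12d(g,gs^i)+2\delta_0+1$. For large $i$ this is a contradiction.

Number the $q$-types $1,\dots,k$. Put
\[\Lambda'=C^4\Lambda,\qquad r_1=\min\{1,r_0\}/C^2,\qquad r_{i+1}=r_i/(\Lambda'+4),\]
and choose $m$ with $2Ca^{R/2-m}\le r_k$. By \eqref{spheres} we can fix a $(C^2r_i,\Lambda C^2r_i)$-colouring $\chi_i$ of $(Y_m,\rho)$ for each $i$. Let $t\ge m$ and $v\in Y_t$. Let $u$ be the vertex of level $t-m$ on $P_v$, and let $i(v)$ be the $q$-type of $u$. Then $u^{-1}v\in Y_m$, and we give $v$ the colour $\chi_{i(v)}(u^{-1}v)$. This colour depends only on the $(q+m)$-type of $v$.

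Consider the metric $\rho'=a^{t-m}\rho$ on $Y_t$. If $v,v'$ descend from the same $u$, then $\rho'(v,v')$ and $\rho(u^{-1}v,u^{-1}v')$ agree up to a factor $C^2$. If they descend from distinct vertices of the same $q$-type, then $\rho'(v,v')>2C$ by \eqref{R}. So on $\{v\mid i(v)=i\}$ we have an $(r_i,\Lambda'r_i)$-colouring for $\rho'$. By Lemma~\ref{union}, we have an $(r_k,(\Lambda'+2)r_1)$-colouring of $(Y_t,\rho')$. By the choice of $m$, this is an $(R,D)$-colouring for $d$, with $D$ independent of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trees}]
Let $L>h$ be large. Apply Lemma~\ref{screens} at the levels $t=L,2L,3L,\dots$. In each screen choose a spanning tree and, as its root, a live vertex of least level. Every non-root vertex of a screen gets as its parent its neighbour towards that root. All other vertices keep their parent from $T_0$. Once a walk along parents enters a screen, it runs to the root of the screen and then drops below the interval of that screen. So it meets at most one screen per interval and ends at $o$. Hence the edges to the parents form a spanning tree $T$.

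Let $u$ lie on the $o$--$v$ path in $T$. The subpath from $v$ to $u$ meets $q\le(n+1)(d(u,v)/L+2)$ screens. At most $c_0q$ of its edges lie in screens, and each of the others lowers the level by one. Therefore
\[d_T(u,v)\le d(u,v)+2c_0q\le\Bigl(1+\frac{2c_0(n+1)}L\Bigr)d(u,v)+4c_0(n+1).\]
This gives (i) for large $L$. It also gives an integer $\kappa_0$, independent of $L$, such that every path or ray from $o$ in $T$ lies within $\kappa_0$ of every geodesic with the same ends. We may thus assume that $L>h+2\kappa_0$.

If $v$ lies on the $o$--$w$ path in $T$, then $(v,w)\ge|v|-\kappa_0$. By \eqref{visual}, the identity extends continuously to $\widehat T$. The image is compact and contains all vertices, so it is $\widehat G$.

Suppose that $n+2$ distinct rays of $T$ from $o$ converge to $x$. Choose a multiple $t$ of $L$ such that no two of them share a vertex of level at least $t$. Let $v_i$ be the vertex of level $t+h+2\kappa_0$ on the $i$th ray. After $v_i$, this ray follows $T_0$ either forever or up to the root of a screen, so $v_i$ is live. All $v_i$ lie within $\kappa_0$ of one geodesic ray from $o$ to $x$. Hence $d(v_i,v_j)\le4\kappa_0$ and $(v_i,v_j)\ge t+h$.

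Walking from $v_i$ towards $o$, the $i$th ray follows $P_{v_i}$ until it first meets a screen. By Lemma~\ref{screens}(ii), this screen is one of those built for the level $t$. For two of the rays, these screens have the same colour. By Lemma~\ref{screens}(iii) they are equal, so both rays contain the root of this screen. This contradiction proves (ii).

Now let $G$ be a Cayley graph. Then $n=\dim\partial G$ by Theorem~\ref{BLthm}. Use the colourings of Lemma~\ref{localcol}, and make all choices inside the screens by means of $\prec$. For some $r$ and all $g$ with $|g|\ge L$, the label of the edge from $g$ to its parent in $T$ then depends only on the $r$-type of $g$ and on $|g|$ modulo $L$. So there is a deterministic finite automaton that recognises the normal forms and whose state, after reading the normal form of $g$, determines this label.

Let the \emph{profile} of $g$ be the map that assigns to each $f\in B_{\kappa_0}$ the state reached at $gf$. Suppose that $g$ and $g'$ have the same profile. Then $g'g^{-1}$ maps the $T_0$-descendants of each $gf$ onto those of $g'f$, and it preserves the labels of the edges to the parents in $T$. By the choice of $\kappa_0$, every vertex above $g$ in $T$ is a $T_0$-descendant of some $gf$. So $g'g^{-1}$ maps the subtree of $T$ above $g$ into that above $g'$, and by symmetry onto it. Thus there are only finitely many labelled subtrees above vertices. By the Myhill--Nerode theorem, $T$ is finite-state.
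\end{proof}

\section{Markers in hyperbolic groups}\label{secmark}

From now on, $\Gamma$ is an infinite hyperbolic group, $X=\partial\Gamma$ and $n=\dim X$. The constants $\delta,\theta,\kappa$ are those of Lemma~\ref{geo}, and all rays are geodesic.

The tree of Section~\ref{sectrees} was modified at the levels $L,2L,\dots$, which depend on the root. An equivariant construction needs a substitute for these levels. We shall mark widely separated sites such that the directions in which a ray meets no marked site form a set with tiny components. We first cut $X$ by a wall in general position, as in \cite{Ku}. Then we move the pieces of the wall apart, in the spirit of the marker lemmas of \cite{BC,Sz}, but along rays.

\begin{Lem}\label{wall}
For every finite $F\subseteq\Gamma$ there is a closed set $W\subseteq X$ such that:
\begin{enumerate}[(i)]
\item $X\setminus W$ is a finite disjoint union of open sets of diameter at most $\theta/2$;
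\item for every $x\in X$, at most $nm_0$ elements $u\in F$ satisfy $ux\in W$;
\item no element of $F$ of infinite order fixes a point of $W$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $F'=F\cup FF^{-1}$, and let $P$ be the finite set of fixed points of the elements of infinite order in $F'$. Surround the points of $P$ by disjoint open sets of diameter at most $\theta/2$, with union $V$. Every $y\notin V$ has an open neighbourhood $O_y$ of diameter at most $\theta/2$ that misses $P$ and satisfies $uO_y\cap O_y=\emptyset$ for all $u\in F'\setminus\Gamma_y$. Cover $X\setminus V$ by finitely many closed sets $A_i\subseteq O_{y_i}$.

By Lemma~\ref{genpos} we can choose, one after another, open sets $U_i$ with $A_i\subseteq U_i\subseteq\overline{U_i}\subseteq O_{y_i}$. We apply the lemma to $X$ and to all non-empty intersections of sets $u\Fr U_j$ with $j<i$ and $u\in F'$. Let $W=\bigcup_i\Fr U_i$. Then (i) and (iii) hold.

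For $i_1<\dots<i_k$ and $u_1,\dots,u_k\in F$, induction on $k$ shows that
\[u_1^{-1}\Fr U_{i_1}\cap\dots\cap u_k^{-1}\Fr U_{i_k}\]
is empty or has dimension at most $n-k$. So $Fx$ meets $\Fr U_i$ for at most $n$ indices $i$. If $u,u'\in F$ and both $ux$ and $u'x$ lie in $\Fr U_i$, then $u'u^{-1}\in\Gamma_{y_i}$. This proves (ii).
\end{proof}

\begin{Lem}\label{push}
For every integer $L\ge\delta$ there are a number $D\ge5L$, a closed set $W$ satisfying Lemma~\ref{wall}(i), subgroups $H_1,\dots,H_p$ of $\Gamma$ contained in $B_{\delta_0}$, and closed sets $M_1,\dots,M_p\subseteq X$ with $H_iM_i=M_i$, such that:
\begin{enumerate}[(i)]
\item if $|f|\le L$ and $fM_i\cap M_j\ne\emptyset$, then $i=j$ and $f\in H_i$;
\item every $y\in W$ lies in a set $kM_i$, where $5L\le|k|\le D$ and $k$ lies on a ray from $1$ to a point $y'$ with $\rho_k(y,y')<\theta$.
\end{enumerate}
\end{Lem}

\begin{proof}
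As $X$ is doubling, there is a constant $m_1$ such that for every $r$, a ball of radius $(2C'+1)r$ contains at most $m_1$ points with pairwise distances at least $r$. Here $C'$ is the constant of (P1). Put
\[m=nm_0m_1,\qquad D=5L(2m+m_0+1),\qquad F=B_{2D+2L},\]
and take $W$ from Lemma~\ref{wall}. Every $y\in W$ has an open neighbourhood $O_y$ such that:
\begin{itemize}
\item $uO_y$ meets $W$ for at most $nm_0$ elements $u\in F$;
\item $uO_y\cap O_y=\emptyset$ for all $u\in F\setminus\Gamma_y$;
\item $\rho_k(y,z)<\theta$ for all $z\in O_y$ and $k\in B_D$.
\end{itemize}
Let $W_1,\dots,W_p$ be the intersections of $W$ with the closed $r$-balls around the points of a maximal $r$-separated subset of $W$. If $r$ is small, each $W_i$ lies in $O_{y_i}$ for some $y_i\in W$.

A \emph{link} is a triple $(i,j,u)$ with $i\ne j$, $u\in F$ and $uW_i\cap W_j\ne\emptyset$. We identify it with $(j,i,u^{-1})$. If $r$ is small, then for every link the set $W_i\cup u^{-1}W_j$ lies in a neighbourhood as in (P1) for $u$. So $uW_i$ or $u^{-1}W_j$ has diameter at most $2C'r$. We charge the link to $i$ in the first case and to $j$ otherwise. Then each index is charged with at most $m$ links. So any $q$ indices span at most $mq$ links, and one of these indices is in at most $2m$ of those links. Removing such indices repeatedly, we can renumber the sets so that each $i$ is in at most $2m$ links with smaller indices.

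We now choose $k_1,\dots,k_p$ in this order. The candidates for $k_i$ are the vertices of the levels $5L,10L,\dots,D$ on a ray from $1$ to $y_i$. We discard some of them:
\begin{itemize}
\item for each link $(i,j,u)$ with $j<i$, those within $2L$ of $u^{-1}k_j$;
\item for each $u\in\Gamma_{y_i}$, those $k$ with $\delta_0<d(k,uk)\le2L$.
\end{itemize}
Each link discards at most one candidate, and by (P3) so does each $u\in\Gamma_{y_i}$. So some candidate $k_i$ remains. Every element of the group $k_i^{-1}\Gamma_{y_i}k_i$ now has length at most $\delta_0$ or greater than $2L$. Hence those of length at most $\delta_0$ form a subgroup $H_i$. Let $M_i=H_ik_i^{-1}W_i$. Then (ii) holds.

For (i) we may assume that $j\le i$. There is an $f'\in H_jfH_i$ such that $f'k_i^{-1}W_i$ meets $k_j^{-1}W_j$, and $|f'|\le2L$. So $u=k_jf'k_i^{-1}$ lies in $F$, and $uW_i$ meets $W_j$. As $d(k_i,u^{-1}k_j)=|f'|\le2L$, we cannot have $j<i$. So $i=j$ and $u\in\Gamma_{y_i}$. Thus $f'$, and hence $f$, lies in $H_i$.
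\end{proof}

For the rest of this section, fix an integer $L\ge1000\delta$ and the objects of Lemma~\ref{push}. Add $H_0=\{1\}$ and $M_0=\emptyset$. Let $\VF$ be the set of all pairs $v=(i,gH_i)$ with $0\le i\le p$ and $g\in\Gamma$. We regard $v$ as the site $gH_i$ and put $M_v=gM_i$. We identify $g\in\Gamma$ with $(0,\{g\})$.

The group $\Gamma$ acts on $\VF$ with finitely many orbits. By Lemma~\ref{push}(i) and compactness, there is a $\sigma>0$ such that for all $x\in X$ and all distinct $v,w\in\VF$,
\begin{equation}\label{sep}
\rho_v(x,M_v)\le12\sigma\ \text{ and }\ \rho_w(x,M_w)\le12\sigma\quad\text{imply}\quad d(v,w)>L .
\end{equation}

Let $v,w\in\VF$, $x\in X$ and $1\le\ell\le12$. We call $w$ an \emph{$\ell$-marker for $(v,x)$} if
\begin{itemize}
\item $d(v,w)\ge L$,
\item $\rho_w(x,M_w)\le\ell\sigma$, and
\item $w$ lies within $\ell\delta$ of some ray from $v$ to $x$.
\end{itemize}
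This notion is $\Gamma$-equivariant, and it becomes weaker as $\ell$ grows. The next lemma says that a small change of $v$ or $x$ costs one unit of $\ell$.

\begin{Lem}\label{order}
Let $w_1,w_2,\dots$ be the finite or infinite sequence of the $12$-markers for $(v,x)$, ordered by their distance from $v$. Let $\ell\le11$.
\begin{enumerate}[(i)]
\item $d(v,w_j)$ is strictly increasing in $j$, and so is $d(w_i,w_j)$ for $j>i$.
\item Every $\ell$-marker for $(w_i,x)$ is an $(\ell+1)$-marker for $(v,x)$, and it is some $w_j$ with $j>i$.
\item If $j>i$ and $w_j$ is an $\ell$-marker for $(v,x)$, then it is an $(\ell+1)$-marker for $(w_i,x)$.
\item For every $v'\in\VF$, all but finitely many $\ell$-markers for $(v',x)$ are $(\ell+1)$-markers for $(v,x)$.
\item If $w$ is an $\ell$-marker for $(v,x)$ and $\rho_w(x,y)\le\min\{\sigma,\theta\}$, then $w$ is an $(\ell+1)$-marker for $(v,y)$.
\end{enumerate}
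\end{Lem}

\begin{proof}
Let $\gamma$ be any ray from $v$ to $x$. By Lemma~\ref{geo}(i), all of $w_i$ lies within $15\delta$ of a vertex $p_i$ of $\gamma$. By \eqref{sep}, the vertices $p_i$ are more than $L-30\delta$ apart. This gives (i).

Let $\gamma_i$ be the subray of $\gamma$ starting at $p_i$, and let $\beta$ be a ray from $w_i$ to $x$. By Lemma~\ref{geo}(i), each of $\beta$ and $\gamma_i$ lies within $\delta$ of the other after its first $20\delta$ vertices. So an $\ell$-marker for $(w_i,x)$ that is witnessed by $\beta$ lies within $(\ell+1)\delta$ of a vertex of $\gamma_i$ at distance at least $L-30\delta$ from $p_i$. This gives (ii). If we choose $\gamma$ as a witness for $w_j$, we get (iii). Parts (iv) and (v) follow directly from Lemma~\ref{geo}(i) and (ii), respectively.
\end{proof}

Let $K_v(N)$ be the set of all $x\in X$ for which there is no $2$-marker $w$ for $(v,x)$ with $d(v,w)\le N$. We always equip $K_v(N)$ with the metric $\rho_v$.

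\begin{Lem}\label{sparse}
For every $\eta>0$ there are $N$ and $0<\mu\le\eta$ such that for all $v\in\VF$, every $\mu$-component of $K_v(N)$ has diameter at most $\eta$.
\end{Lem}

\begin{proof}
By Lemmas~\ref{push}(ii) and~\ref{geo}(ii), the set $W$ has an open neighbourhood $W'$ such that for every $z\in W'$ there is a $1$-marker for $(1,z)$ within distance $D$ of $1$. The set $X\setminus W'$ is a disjoint union of finitely many compact \emph{pieces} of diameter at most $\theta/2$. Let $0<\nu<\theta/2$ be smaller than the distance between any two pieces.

Choose $t\ge2D$ with $2\kappa a^{-t}\theta\le\eta$, and put $N=t+D$. Choose $\mu\le\eta$ such that $\rho_v(y,z)\le\mu$ implies $\rho_g(y,z)\le\nu$ whenever $v\in\VF$ and $d(v,g)=t$.

Let $x_0,x_1,\dots$ be a $\mu$-chain in $K_v(N)$. Let $g$ be a vertex with $d(v,g)=t$ on a ray from $v$ to $x_0$. Suppose that $\rho_g(x_0,x_i)\le\theta$. Then $g$ is within $\delta$ of every ray from $v$ to $x_i$. By Lemma~\ref{geo}(i), a $1$-marker for $(g,x_i)$ within distance $D$ of $g$ would be a $2$-marker for $(v,x_i)$ within distance $N$ of $v$. There is no such marker, so $g^{-1}x_i\notin W'$.

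By induction on $i$, all the points $g^{-1}x_i$ therefore lie in the same piece. Now Lemma~\ref{geo}(ii) gives $\rho_v(x_0,x_i)\le\kappa a^{-t}\theta\le\eta/2$.
\end{proof}

\section{Subshifts of finite type over hyperbolic groups}\label{secsft}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with an outline. A point of the subshift assigns to each site a small cell near a boundary point $x$. This cell is obtained by rounding the much smaller cell at the next marker on the way to $x$. (Correcting cells by finer ones is the classical way to construct Markov partitions \cite{Bo}.) For given $x$, there are only $n+1$ possible cells at each site. So it suffices to find, far out, a single site whose cell determines the cells before it.

A marker close to the ray to $x$ is such a site, since it cannot be skipped. The difficulty comes from points $x$ that have only borderline markers, because different configurations might follow different markers there. These points lie in the sets $K_v(N)$, whose components are tiny. We use this to make the choice of the next marker depend on $x$ alone for such points.

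\medskip\noindent\emph{The constants.}
There are only finitely many subgroups $H$ contained in $B_{\delta_0}$, and each acts by isometries on $(X,\rho_H)$. By Theorem~\ref{BLthm} and Lemma~\ref{invariant}, there is a $\Lambda$ such that each $(X,\rho_H)$ has an $H$-invariant $(2\eta,\Lambda\eta)$-colouring for all small $\eta$. We choose the remaining constants in the following order.
\begin{enumerate}[(a)]
\item Choose $L\ge1000\delta$ with $\kappa a^{-L}(\Lambda+2)\le1$. Take $\VF$ and $\sigma$ from Section~\ref{secmark}.
\item Apply Lemma~\ref{sparse} to $\eta_1=\frac12\min\{\sigma,\theta\}$ to get $N_1$ and $\mu_1\le\eta_1$.
\item Choose $\eta$ so small that the above colourings exist and $(\Lambda+2)\eta<\mu_1/3$.
\item Apply Lemma~\ref{sparse} to $\eta$ to get $N$ and $\mu\le\eta$.
\end{enumerate}

\noindent\emph{The cells.}
Translating the invariant colourings, we obtain a $(2\eta,\Lambda\eta)$-colouring of $(X,\rho_v)$ that depends equivariantly on $v\in\VF$. The \emph{cells at $v$} are the $2\eta$-components of its colour classes. There are finitely many of them. A closed $\rho_v$-ball of radius $\eta$ meets at most one cell of each colour. For a non-empty subset $Y$ of such a ball, let $[Y]_v$ be the cell of least colour that meets $Y$.

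Let $A$ be a cell at $v$. As $A$ has diameter less than $\mu_1/3$, at most one $\mu_1$-component of $K_v(N_1)$ has distance at most $\mu_1/3$ from $A$. Let $A^*$ be this component if it exists, and let $A^*=A$ otherwise.

A \emph{configuration} is a family $(A_v)_{v\in\VF}$, where $A_v$ is a cell at $v$. It \emph{tracks} $x\in X$ if $\rho_v(x,A_v)\le2\eta$ for all $v$. In that case we have, with respect to $\rho_v$:
\begin{enumerate}[(T1)]
\item all points of $A_v$ are within $(\Lambda+2)\eta$ of $x$;
\item all points of $A_v^*$ are within $\min\{\sigma,\theta\}$ of $x$;
\item if $x\in K_v(N_1)$, then $A_v^*$ is the $\mu_1$-component of $K_v(N_1)$ that contains $x$.
\end{enumerate}

\noindent\emph{The rule.}
Consider a configuration that tracks $x$, and let $v,w\in\VF$ with $d(v,w)\le N$. We call $w$ \emph{visible} from $v$ if it is a $9$-marker for $(v,y)$ for some $y\in A_w^*$. We call $w$ \emph{clear} from $v$ if it is a $5$-marker for $(v,y)$ for some $y\in A_w^*$. These notions depend on the configuration only through $A_w^*$, and they do not refer to $x$. By (T2) and Lemma~\ref{order}(v), for $d(v,w)\le N$ we have
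\begin{equation}\label{levels}
\begin{aligned}
\text{$4$-marker for $(v,x)$}&\ \Rightarrow\ \text{clear}&&\Rightarrow\ \text{$6$-marker for $(v,x)$},\\
\text{$8$-marker for $(v,x)$}&\ \Rightarrow\ \text{visible}&&\Rightarrow\ \text{$10$-marker for $(v,x)$}.
\end{aligned}
\end{equation}

We define a set $Y_v$ as follows.
\begin{itemize}
\item Suppose that some site is clear from $v$. Then the \emph{successor} $s(v)$ is the visible site nearest to $v$, which is unique by Lemma~\ref{order}(i). We put $Y_v=A_{s(v)}$.
\item Otherwise we call $v$ \emph{terminal}. Then $x\in K_v(N)$ by \eqref{levels}. We let $Y_v$ be the $\mu$-component of $K_v(N)$ that contains $x$.
\end{itemize}
In both cases $Y_v$ lies in the closed $\rho_v$-ball of radius $\eta$ around $x$. In the first case this follows from (T1), Lemma~\ref{geo}(ii) and (a), and in the second from (d).

Let $Z$ be the set of all configurations that track some $x$ and satisfy
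\[A_v=[Y_v]_v\qquad\text{for all }v\in\VF .\]
No arbitrary choice enters this rule, so $Z$ is $\Gamma$-invariant. For a member of $Z$ that tracks $x$ we have
\begin{equation}\label{few}
A_v\text{ is one of the at most $n+1$ cells that meet }\{y\mid\rho_v(x,y)\le\eta\}.
\end{equation}

Suppose that two configurations track $x$ and $x'$, and that they agree at the vertex $g$ of level $t$ on a ray from $1$ to $x$. Then $\rho_g(x,x')\le\theta$ by (T1), and hence $\rho(x,x')\le\kappa a^{-t}\theta$. So a configuration tracks at most one point, and this defines a uniformly continuous equivariant map $\pi\colon Z\to X$.

We record a configuration by writing at each $g\in\Gamma$ the tuple
\[\bigl(g^{-1}A_{(i,gH_i)}\bigr)_{0\le i\le p}.\]
These tuples come from a finite alphabet. In this way $Z$ becomes an invariant subset of a full shift over $\Gamma$.

\begin{Claim}
The set $Z$ is a subshift of finite type.
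\end{Claim}

\begin{proof}
Let $N_2\ge N+2\delta_0$ be large. Let $z$ be a point of the full shift that agrees, on the ball of radius $N_2$ around each $g$, with some $z^g\in Z$. We have to show that $z\in Z$. Since the cosets $gH_i$ have diameter at most $\delta_0$, the point $z$ records a configuration $(A_v)$.

Let $x_g=\pi(z^g)$. If $g$ and $h$ are adjacent, then $z^g$ and $z^h$ agree on the ball of radius $N_2-1$ around $g$. So $\rho_g(x_g,x_h)$ is uniformly small for large $N_2$. By Theorem~\ref{shadow}, we may thus choose $N_2$, independently of $z$, such that some $x\in X$ satisfies $\rho_v(x,x_g)\le\mu$ whenever $g\in v\in\VF$. By \eqref{few} for $z^g$ we have $\rho_v(x,A_v)\le\mu+\eta\le2\eta$. So $z$ tracks $x$.

Let $g\in v$. The same sites are visible and clear from $v$ in $z$ as in $z^g$. If $v$ is not terminal, then $Y_v$ is therefore the same for both. If $v$ is terminal, then $x$ and $x_g$ both lie in $K_v(N)$ and have distance at most $\mu$, so again $Y_v$ is the same. Hence $z$ obeys the rule at $v$.
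\end{proof}

For the rest of the proof we fix $x\in X$. We say that $v$ \emph{depends} on the $10$-markers for $(v,x)$ that lie within distance $N$ of $v$. By \eqref{levels}, for configurations that track $x$, the set $Y_v$ is determined by $x$ and the cells at these finitely many sites. By Lemma~\ref{order}(ii), a sequence of dependencies that starts at $v$ runs through later and later $11$-markers for $(v,x)$. In particular, there are no cyclic dependencies.

\begin{Claim}
The fibre $\pi^{-1}(x)$ is not empty.
\end{Claim}

\begin{proof}
The configurations that track $x$ form a non-empty compact set, and replacing $A_v$ by $[Y_v]_v$ does not leave this set. Given finitely many sites, we make these replacements in an order that treats each site after those of them on which it depends. The result obeys the rule at all the given sites. Compactness yields a configuration that obeys it everywhere.
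\end{proof}

\begin{Claim}
The fibre $\pi^{-1}(x)$ has at most $n+1$ elements.
\end{Claim}

\begin{proof}
Let $w_1,w_2,\dots$ be the $12$-markers for $(1,x)$, as in Lemma~\ref{order}. For every $i_0$, a member of the fibre is determined by its cells at the $w_i$ with $i\ge i_0$. Indeed, for any $v$, all but finitely many of the sites that can be reached from $v$ by dependencies are among these $w_i$, by Lemma~\ref{order}(iv). So $A_v$ can be computed from their cells in finitely many steps.

Suppose that the fibre has $n+2$ distinct members. Then the sequence $(w_i)$ is infinite. Moreover, for every $i_0$ there is an $i_1$ such that any two of these members differ at some $w_i$ with $i_0\le i\le i_1$. By \eqref{few}, we reach a contradiction if we find, for one $i_0$, a site whose cell determines the cells at $w_{i_0},\dots,w_{i_1}$ within the fibre.

\smallskip
\emph{Case 1: there are infinitely many $3$-markers for $(1,x)$.}
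Let $i_0=1$, and let $w_j$ be such a marker with $j>i_1$. Let $i<j$. By Lemma~\ref{order}(iii), $w_j$ is a $4$-marker for $(w_i,x)$.

If $d(w_i,w_j)\le N$, then $w_j$ is clear from $w_i$ in every member of the fibre. So $s(w_i)$ is the first visible site among $w_{i+1},\dots,w_j$. If $d(w_i,w_j)>N$, then $w_i$ depends only on sites among $w_{i+1},\dots,w_{j-1}$, by Lemma~\ref{order}(i) and (ii).

In both cases the cell at $w_i$ is determined by $x$ and the cells at $w_{i+1},\dots,w_j$. By downward induction, the cell at $w_j$ determines the cells at all earlier $w_i$.

\smallskip
\emph{Case 2: there are only finitely many $3$-markers for $(1,x)$.}
Choose $i_0$ beyond all of them, and let $i\ge i_0$. By Lemma~\ref{order}(ii) there is no $2$-marker for $(w_i,x)$, so $x\in K_{w_i}(N_1)$. By (T3), the set $A_{w_i}^*$ is the same for all members of the fibre. Hence, for $i\ge i_0$, all members agree on which sites are visible and clear from $w_i$. So they agree on whether $w_i$ is terminal and, if it is not, on $s(w_i)$.

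The cell at a terminal site is determined by $x$, and the cell at any other site is determined by the cell at its successor. Consider the sequences
\[w_i,\ s(w_i),\ s(s(w_i)),\ \dots\qquad(i_0\le i\le i_1).\]
If such a sequence ends, then the cell at $w_i$ is determined by $x$. So we may assume that one of them is infinite. Then there is a non-terminal $w_{i'}$ with $i'\ge i_1$. Let $w_j$ be clear from $w_{i'}$, so that $j>i'$.

By \eqref{levels}, $w_j$ is a $6$-marker for $(w_{i'},x)$. By Lemma~\ref{order}(ii), it is a $7$-marker for $(1,x)$. By Lemma~\ref{order}(iii), it is an $8$-marker for $(w_i,x)$ for every $i<j$. So $w_j$ is visible from every earlier $w_i$ that lies within distance $N$ of it. Together with Lemma~\ref{order}(i), this shows that the successor of an earlier $w_i$ never lies beyond $w_j$. Thus each of our sequences either ends or passes through $w_j$, and the cell at $w_j$ determines the cells at $w_{i_0},\dots,w_{i_1}$.
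\end{proof}

The three claims show that $\pi$ is a factor map from a subshift of finite type onto $\partial\Gamma$ with multiplicity at most $n+1$. This completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
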